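\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\SLat}{\mathrm{SLat}}
\newcommand{\Diag}{\mathrm{Diag}}
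\newcommand{\Glue}{\mathrm{Glue}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tel}{\mathrm{tel}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\Tot}{{\textstyle\int}}
\newcommand{\wh}{\widehat}

\title{$p$-perfect $\E_n$-monoids and semilattices of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\E_n$-monoids, $2\leq n\leq\infty$, on which an integer $p\geq 2$ acts invertibly. Every one of them embeds in a monoid glued from $\E_n$-groups along a semilattice. This determines the $p$-perfection of an arbitrary $\E_n$-monoid from the group completions of its faces, and extends a theorem of Ramzi and Yakerson on locally monogenic $\E_\infty$-monoids.

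We also show that their description of $p$-perfection by the $+$-construction holds for $\E_2$-monoids. The results fail for $n=1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An ordinary commutative monoid need not embed in a group, but semigroup theory has a good substitute. One cuts the monoid into archimedean classes, which are indexed by a semilattice, completes each class to a group, and glues these groups together. Under a mild cancellation condition the monoid embeds in the result \cite{TK,HZ}. Nothing similar is true for $\E_\infty$-monoids in general. The components $B\Sigma_m$ of the groupoid of finite sets, for instance, are far from being components of a grouplike monoid.

Ramzi and Yakerson \cite{RY} found that the situation improves once an integer $p\geq2$ is inverted. A monoid $M$ is \emph{$p$-perfect} if the Frobenius $x\mapsto px$ is an equivalence, and its \emph{$p$-perfection} $M\ip$ is the initial $p$-perfect monoid under $M$. Their main theorem \cite[Theorem 2.7]{RY} concerns $\E_\infty$-monoids which are \emph{locally monogenic}, meaning that every element is a summand of a multiple of any non-zero element. For these, $M\ip\to M^\gp\ip$ is an equivalence on each non-zero component. The hypothesis is restrictive, and the conclusion fails already for projective modules over $\Z\times\Z$ \cite[Remark 2.12]{RY}.

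The purpose of this paper is to describe $M\ip$ in full, with its monoid structure, for every $\E_n$-monoid $M$ with $2\leq n\leq\infty$. Write $y\preceq x$ if $y$ is a summand of a multiple of $x$ in $\pi_0M$. The poset $\Lambda(M)$ associated with this preorder is a semilattice, and we write $|x|\in\Lambda(M)$ for the class of $x$. Each $e\in\Lambda(M)$ defines a \emph{face} $M_{\leq e}$, the submonoid of those $x$ with $|x|\leq e$. The groups $M_{\leq e}^\gp\ip$ glue to an $\E_n$-monoid
\[\Cl_p(M)=\coprod_{e\in\Lambda(M)}M_{\leq e}^\gp\ip,\]
in which points of the summands $e$ and $f$ are added in the summand $e\vee f$. Our first result is Theorem~\ref{thm:perfection}:

\begin{thmx}\label{A}
Let $M$ be any $\E_n$-monoid, $2\leq n\leq\infty$. There is a pullback square of $\E_n$-monoids
\[\begin{tikzcd}
M\ip \ar[r]\ar[d] & \Cl_p(M)\ar[d]\\
\pi_0(M)\ip \ar[r] & \displaystyle\coprod_{e\in\Lambda(M)}\pi_0(M_{\leq e})^\gp\ip
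\end{tikzcd}\]
whose bottom map is injective. Thus $M\ip$ is the submonoid of $\Cl_p(M)$ formed by the components $x/p^j$ of $M^\gp_{\leq|x|}\ip$, for $x\in M$ and $j\geq0$.
\end{thmx}

If $M$ is locally monogenic, then $M_{\leq|x|}=M$ for all $x\neq0$, and we recover the theorem of Ramzi and Yakerson. In general we obtain a necessary and sufficient condition for its conclusion to hold at a given component (Corollary~\ref{cor:criterion}). We also compute the $p$-perfection of the groupoid of projective modules over any commutative ring (Example~\ref{ex:proj}).

Theorem~\ref{A} comes from a classification of $p$-perfect monoids and of the maps between them. The diagram of group completions of the faces, together with $\pi_0$, is a complete invariant, and every possible value occurs. This is Corollary~\ref{cor:classification}:

\begin{thmx}\label{B}
For $2\leq n\leq\infty$, the $\infty$-category of $p$-perfect $\E_n$-monoids is equivalent to the $\infty$-category of triples consisting of:
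\begin{enumerate}
\item an ordinary commutative monoid $A$ which is uniquely $p$-divisible;
\item a functor $G$ from the poset $\Lambda(A)$ to $\E_n$-groups with uniquely $p$-divisible homotopy groups;
\item isomorphisms $\pi_0G(e)\cong A_{\leq e}^\gp$, natural in $e$.
\end{enumerate}
\end{thmx}

For $n=\infty$, the functor $G$ is just a diagram of connective $\mathbb S\ip$-modules. The classification has an integral form, in which no integer is inverted (Theorem~\ref{thm:glue}).

Our last result concerns the telescope $\tel_p(M)$, the colimit of the sequence of spaces $M\to M\to\cdots$ given by the Frobenius. For $n=\infty$, its $+$-construction is $M\ip$ by \cite[Theorem 3.1]{RY}. The proof uses that the Frobenius is a map of $\E_\infty$-monoids, and the analogous statement is false for $n=2$ (Remark~\ref{rmk:notE2}). The conclusion nevertheless survives, as we show in Theorem~\ref{thm:plus}:

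\begin{thmx}\label{C}
For every $\E_n$-monoid $M$, $2\leq n\leq\infty$, the canonical maps of spaces
\[\tel_p(M)^+\to\tel_p(M^+)\to M\ip\]
are equivalences.
\end{thmx}

\begin{rmk*}
The bound $n\geq2$ is sharp: every connected space is a component of some $p$-perfect $\E_1$-monoid (Example~\ref{ex:E1}).
\end{rmk*}

\subsection*{Linear overview}
Section~\ref{sec:trans} characterizes $p$-perfect monoids in terms of their translation maps. In Section~\ref{sec:glue} we classify the monoids whose translations behave in this way, and deduce Theorem~\ref{B}. Theorem~\ref{A} and its applications occupy Section~\ref{sec:perf}, and Theorem~\ref{C} is proved in Section~\ref{sec:plus}.

\subsection*{Related work}
The closest work is \cite{RY}, and Section~\ref{sec:trans} reworks its arguments. That $p$-perfect $\E_\infty$-monoids are simple, with uniquely $p$-divisible homotopy groups, is \cite[Theorem 1.2]{RY}. The formula relating the Frobenius to a translation is due to Antieau \cite[Proposition 2.9]{Ant}. For $n=\infty$, the homotopy type of a single component of a $p$-perfect monoid can be found by applying \cite[Proposition 2.13]{RY} to a face. What we add is the way the components fit together, that is, the embedding and the classification, as well as the case of finite $n$.

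For discrete monoids the constructions are classical. The semilattice $\Lambda$ is due to Tamura and Kimura \cite{TK}, the gluing of groups along a semilattice to Clifford \cite{Cli}, and the embedding to Hewitt and Zuckerman \cite{HZ}. Caviglia, Faul, Manuell and Mesiti \cite{CFMM} recently treated Clifford's theorem for ordinary monoids through the monoidal Grothendieck construction.

Our use of a perfect subgroup of the braid group in Section~\ref{sec:plus} is modelled on the use of alternating groups in \cite{Nik,BEH,RY}. For the case of Theorem~\ref{C} given by general linear groups, and its relation to May's localization theorem, see Dubey and Ji \cite{DJ}.

\subsection*{Notation}
Our references for $\infty$-categories are \cite{HTT,HA}. Fix $2\leq n\leq\infty$ and an integer $p\geq2$, not necessarily prime. A \emph{monoid} is an $\E_n$-algebra in spaces, written additively, and a \emph{group} is a grouplike monoid. They form $\infty$-categories $\Grp\subset\Mon$. The discrete monoids are the ordinary commutative monoids, whose category is denoted $\Com$. We write $M_x$ for the component of a point $x\in M$, and also use $x$ for its class in $\pi_0M$. For $m\geq2$, we let $\mu_m\colon M^m\to M$ be the iterated addition and put $\varphi_m=\mu_m\circ\Delta\colon M\to M$. The Frobenius is $\varphi_p$. A \emph{semilattice} is a poset with finite joins, including a least element. We also regard it as a commutative monoid under $\vee$.

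We use three standard facts.
\begin{enumerate}
\item[(F1)] The inclusion $\Grp\subset\Mon$ has a left adjoint $M\mapsto M^\gp$, with underlying space $\Omega BM$, and $H_*(M;\Z)[(\pi_0M)^{-1}]\cong H_*(M^\gp;\Z)$ \cite{MS,Nik}.
\item[(F2)] Let $\Grp\ip\subset\Grp$ consist of the groups whose homotopy groups, including $\pi_0$, are uniquely $p$-divisible. This inclusion has a left adjoint $G\mapsto G\ip$, and $\pi_*(G\ip)=\pi_*(G)\ip$. It is obtained by localizing the simply connected space $B^nG$ if $n<\infty$, and the associated spectrum if $n=\infty$; see \cite[\S5.2.6]{HA} and \cite[Chapters 5--6]{MP}. By Theorem~\ref{thm:perfection}, it agrees with $p$-perfection.
\item[(F3)] A homology isomorphism between connected simple spaces is an equivalence.
\end{enumerate}

\section{Translations in $p$-perfect monoids}\label{sec:trans}

\begin{defn}
Let $A\in\Com$. For $a,b\in A$, write $b\preceq a$ if $b+c=ma$ for some $c\in A$ and $m\geq1$. This is a preorder. We denote the associated poset by $\Lambda(A)$, and call the class $|a|\in\Lambda(A)$ the \emph{support} of $a$. For a monoid $M$ we put $\Lambda(M)=\Lambda(\pi_0M)$.
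\end{defn}

The poset $\Lambda(A)$ is a semilattice, with $|a|\vee|b|=|a+b|$ and least element $|0|$, and it is functorial in $A$. For $e\in\Lambda(M)$, the components of support at most $e$ form a submonoid $M_{\leq e}$. We write $M_{\leq e}^\gp$ for its group completion.

\begin{defn}
A monoid $M$ is \emph{locally grouplike} if, whenever $y\preceq x$, the translation $\tau_y\colon M_x\to M_{x+y}$, $z\mapsto z+y$, is an equivalence.
\end{defn}

This section is devoted to the following characterization.

\begin{thm}\label{thm:char}
A monoid $M$ is $p$-perfect if and only if it is locally grouplike, and $\pi_0M$ and all $\pi_k(M,x)$, $k\geq1$, are uniquely $p$-divisible.
\end{thm}

To relate the Frobenius to translations, we restrict the addition to the coordinate axes. For $x\in M$ and $m\geq2$, let
\[\iota_i\colon(M,x)\to(M,mx),\qquad z\mapsto\mu_m(x,\dots,x,z,x,\dots,x),\]
with $z$ in position $i$, and put $t=\iota_1$. We use the same symbols for the induced maps on homotopy groups. In what follows, $\pi_1$ acts on itself by conjugation.

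\begin{lm}\label{lm:axes}
The following hold for all $k\geq1$.
\begin{enumerate}
\item For $\alpha\in\pi_k(M,x)$, we have $\varphi_m(\alpha)=\iota_1(\alpha)\cdots\iota_m(\alpha)$.
\item For $i\neq j$, the group $\iota_j(\pi_1(M,x))$ acts trivially on $\iota_i(\pi_k(M,x))$.
\item Each map $\iota_i$ is freely homotopic to $\tau_{(m-1)x}$. Hence on homotopy groups it differs from $t$ by the action of an element of $\pi_1(M,mx)$.
\item Suppose that $\iota_i=t$ on all homotopy groups, for all $i$. Then $t(\pi_1(M,x))$ is abelian and acts trivially on $t(\pi_k(M,x))$, and $\varphi_m(\alpha)=m\cdot t(\alpha)$. The hypothesis holds if $M_{mx}$ is simple.
\end{enumerate}
\end{lm}

\begin{proof}
The analogues of (1) and (2) hold for the diagonal and the axes in $(M,x)^m$, and we apply $\mu_m$. Part (3) is homotopy commutativity. Part (4) follows from the first three.
\end{proof}

\begin{lm}\label{lm:simple}
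The components of a locally grouplike monoid are simple.
\end{lm}

\begin{proof}
Take $m=2$. Both $\iota_1,\iota_2\colon M_x\to M_{2x}$ are equivalences, so $M_{2x}\simeq M_x$ is simple by Lemma~\ref{lm:axes}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We use Lemma~\ref{lm:axes} with $m=p$. Suppose first that $M$ satisfies the stated conditions. Its components are simple, so $\varphi_p=p\cdot t$ on $\pi_k$ for $k\geq1$. Both $p$ and $t$ are bijective, and $\varphi_p$ is bijective on $\pi_0$. So $M$ is $p$-perfect.

Conversely, let $M$ be $p$-perfect. Then $\pi_0M$ is uniquely $p$-divisible. Fix $x$, and put $H=\pi_1(M,px)$ and $H_i=\iota_i(\pi_1(M,x))$. Since $\varphi_p$ is surjective on $\pi_1$, the $H_i$ generate $H$. The subgroup $H_1$ is centralized by all other $H_i$, so it is normal. The $H_i$ are conjugate to $H_1$, so they all equal $H$. By Lemma~\ref{lm:axes}(2), $H$ therefore acts trivially on each $\iota_i(\pi_k(M,x))$. These subgroups generate $\pi_k(M,px)$, again because $\varphi_p$ is surjective. Thus $M_{px}$ is simple, and so is $M_x\simeq M_{px}$.

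It follows that the bijection $\varphi_p\colon\pi_k(M,x)\to\pi_k(M,px)$ equals both $p\circ t$ and $t\circ p$. Hence $t$ is bijective, and $\pi_k(M,x)$ is uniquely $p$-divisible. So $\tau_{(p-1)x}\colon M_x\to M_{px}$ is an equivalence for every $x$. By iteration, so is $\tau_{(p^j-1)x}\colon M_x\to M_{p^jx}$.

Now let $y\preceq x$, and choose $j\geq1$ and $z$ with $y+z=(p^j-1)x$ in $\pi_0M$. The composite
\[M_x\xrightarrow{\tau_y}M_{x+y}\xrightarrow{\tau_z}M_{p^jx}\]
is an equivalence. So $\tau_y$ is injective and $\tau_z$ is surjective on homotopy groups. We have shown the injectivity for every pair $y\preceq x$, so it also applies to the pair $z\preceq x+y$. Therefore $\tau_z$ is an equivalence, and so is $\tau_y$.
\end{proof}

We next compare components with group completions of faces. For $x\in M$, put
\[V(M,x)=\colim\big(M_x\xrightarrow{\tau_x}M_{2x}\xrightarrow{\tau_x}M_{3x}\to\cdots\big).\]
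For $e=|x|$ there is a natural map $V(M,x)=V(M_{\leq e},x)\to V(M_{\leq e}^\gp,x)\simeq(M_{\leq e}^\gp)_x$.

\begin{prop}\label{prop:face}
Let $M$ be a monoid, $x\in M$ and $e=|x|$.
\begin{enumerate}
\item If $V(M,x)$ is simple, then $V(M,x)\to(M_{\leq e}^\gp)_x$ is an equivalence.
\item If $M$ is locally grouplike, then $M_x\to(M_{\leq e}^\gp)_x$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Every element of $\pi_0M_{\leq e}$ is a summand of a multiple of $x$. So (F1) says that
\[\colim\big(M_{\leq e}\xrightarrow{\tau_x}M_{\leq e}\xrightarrow{\tau_x}\cdots\big)\to M_{\leq e}^\gp\]
is a homology isomorphism. The map in (1) is its restriction to one component, and we conclude by (F3). In case (2), $M_x\to V(M,x)$ is an equivalence and $M_x$ is simple by Lemma~\ref{lm:simple}.
\end{proof}

\begin{ex}\label{ex:E1}
Let $X$ be any connected space. Make $X\sqcup\{0\}$ a topological monoid by setting $x+y=x$ for $x,y\in X$. Its Frobenius is the identity. So $X$ is a component of a $p$-perfect $\E_1$-monoid, although it need not be simple and its homotopy groups need not be $p$-divisible.
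\end{ex}

\section{Gluing groups along a semilattice}\label{sec:glue}

In this section we classify locally grouplike monoids. The integer $p$ plays no role until Corollary~\ref{cor:classification}. We start by defining the invariant.

\begin{cons}
Let $\SLat$ be the category of semilattices. For an $\infty$-category $\mathcal C$, let $\Diag(\mathcal C)\to\SLat$ be the cartesian fibration classified by $\Lambda\mapsto\Fun(\Lambda,\mathcal C)$. A morphism $(\Lambda,G)\to(\Lambda',G')$ consists of a map $g\colon\Lambda\to\Lambda'$ and a transformation $G\to G'\circ g$.

To a monoid $M$ we attach the diagram
\[\wh M\colon\Lambda(M)\to\Grp,\qquad e\mapsto M_{\leq e}^\gp.\]
This defines a functor $\Mon\to\Diag(\Grp)$. Indeed, let $\mathcal E\to\Mon$ be the cocartesian fibration classified by $M\mapsto\Lambda(M)$. Giving a lift of $\Lambda\colon\Mon\to\SLat$ to $\Diag(\Grp)$ amounts to giving a functor $\mathcal E\to\Grp$ \cite[\S7]{GHN}. A morphism $(M,e)\to(M',e')$ in $\mathcal E$ is a map $f$ with $\Lambda(f)(e)\leq e'$, and such a map carries $M_{\leq e}$ into $M'_{\leq e'}$. So $(M,e)\mapsto M_{\leq e}$ is a subfunctor of the projection $\mathcal E\to\Mon$, and we compose it with group completion.

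In the same way, $A\in\Com$ gives a diagram $\wh A\colon e\mapsto A_{\leq e}^\gp$ of abelian groups. We define the $\infty$-category of \emph{gluing data} as
\[\Glue=\Com\times_{\Diag(\Ab)}\Diag(\Grp),\]
the fibre product being formed along $A\mapsto\wh A$ and $\pi_0$. An object is a pair $(A,G)$, with $G\colon\Lambda(A)\to\Grp$, together with an isomorphism $\pi_0G\cong\wh A$. Since $\pi_0$ commutes with group completion, we obtain a functor
\[\Theta\colon\Mon\to\Glue,\qquad M\mapsto(\pi_0M,\wh M).\]
\end{cons}

\begin{thm}\label{thm:glue}
\begin{enumerate}
\item If $M$ is any monoid and $N$ is locally grouplike, then $\Map(M,N)\to\Map(\Theta M,\Theta N)$ is an equivalence.
\item The functor $\Theta$ restricts to an equivalence from locally grouplike monoids to $\Glue$.
\end{enumerate}
\end{thm}

The main point is to build a monoid from a diagram, with all its coherences. We get it from the adjoint functor theorem. Fix a semilattice $\Lambda$. For $M\in\Mon_{/\Lambda}$, write $M_{\leq e}$ for the preimage of $\{f\in\Lambda: f\leq e\}$, and $M_{=e}$ for the preimage of $e$.

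\begin{prop}\label{prop:int}
The functor $F\colon\Mon_{/\Lambda}\to\Fun(\Lambda,\Mon)$, $M\mapsto(e\mapsto M_{\leq e})$, has a right adjoint $G\mapsto\Tot G$. The counit $(\Tot G)_{\leq e}\to G(e)$ restricts to an equivalence of spaces $(\Tot G)_{=e}\simeq G(e)$.
\end{prop}

\begin{proof}
The forgetful functor from $\Mon_{/\Lambda}$ to spaces over $\Lambda$ is a conservative right adjoint which preserves sifted colimits. So the free monoids $\Free(S)$ on finite sets $S$ over $\Lambda$ are compact projective generators of $\Mon_{/\Lambda}$ \cite[Corollary 4.7.3.18]{HA}. By \cite[Propositions 5.5.8.15 and 5.5.8.22]{HTT}, $F$ preserves all colimits provided that it preserves sifted colimits and finite coproducts of these generators.

Sifted colimits are computed on underlying spaces, where they commute with taking the preimage of a subset of $\Lambda$. For the coproducts, recall that
\[\Free(S)=\coprod_{m\geq0}(\E_n(m)\times S^m)_{h\Sigma_m}.\]
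A join of elements of $\Lambda$ is at most $e$ exactly when each of them is. Hence
\[\Free(S)_{\leq e}=\Free(S_{\leq e}),\]
naturally in $S$, and the right side preserves coproducts in $S$. So $F$ preserves colimits. Both $\infty$-categories are presentable, so $F$ has a right adjoint.

Let $\Free_e$ be the free monoid on one point lying over $e$. It corepresents $M\mapsto M_{=e}$. By the last display, $F(\Free_e)$ has value $\Free(\pt)$ at all $f\geq e$, and is the initial monoid elsewhere. It is thus the left Kan extension of $\Free(\pt)$ along $\{e\}\to\Lambda$, and corepresents $G\mapsto G(e)$. We obtain
\[(\Tot G)_{=e}\simeq\Map(\Free_e,\Tot G)\simeq\Map(F(\Free_e),G)\simeq G(e).\]
The middle equivalence applies $F$ and composes with the counit, so the composite is the asserted map.
\end{proof}

The underlying space of $\Tot G$ is therefore $\coprod_eG(e)$. The counit is a natural map of monoids, so the addition of $\Tot G$ is given by
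\[G(e)\times G(f)\to G(e\vee f)\times G(e\vee f)\xrightarrow{+}G(e\vee f).\]
For a diagram of discrete abelian groups, this is Clifford's construction.

Now fix $A\in\Com$ and take $\Lambda=\Lambda(A)$. Let $\Mon_A\subset\Mon_{/A}$ be the full subcategory of those $M\to A$ which are bijective on $\pi_0$. Similarly, let $\Glue_A\subset\Fun(\Lambda,\Grp)_{/\wh A}$ consist of those $G\to\wh A$ which are objectwise bijective on $\pi_0$. These are the fibres of $\Mon$ and $\Glue$ over $A$. The transformation $F(A)\to\wh A$ is adjoint to a map $A\to\Tot\wh A$, which sends $a$ to its class in $\wh A(|a|)$. For $G\in\Glue_A$, put
\[R(G)=A\times_{\Tot\wh A}\Tot G.\]
The fibre of $R(G)$ over $a\in A$ is the component $G(|a|)_a$. In particular $R(G)\in\Mon_A$.

\begin{prop}\label{prop:fibre}
The functor $R\colon\Glue_A\to\Mon_A$ is right adjoint to $M\mapsto\wh M$. It is fully faithful, and its essential image consists of the locally grouplike monoids.
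\end{prop}

\begin{proof}
By Proposition~\ref{prop:int} and the universal property of group completion,
\[\Map_{/A}(M,R(G))\simeq\Map_{/\Tot\wh A}(M,\Tot G)\simeq\Map_{/\wh A}(F(M),G)\simeq\Map_{/\wh A}(\wh M,G).\]
This is the adjunction.

Let $N=R(G)$. The counit of Proposition~\ref{prop:int} gives maps of monoids
\[\varepsilon_e\colon N_{\leq e}\to G(e),\]
which restrict to equivalences $N_a\simeq G(e)_a$ whenever $|a|=e$. If $b\preceq a$, then $a+b$ also has support $e$. So $\varepsilon_e$ identifies $\tau_b\colon N_a\to N_{a+b}$ with a translation in the group $G(e)$. Hence $N$ is locally grouplike.

The counit $\wh N\to G$ of our adjunction is obtained by extending the $\varepsilon_e$ to the group completions. Given $e$, choose $a$ of support $e$ and consider
\[N_a\to(N_{\leq e}^\gp)_a\to G(e)_a.\]
The composite is an equivalence, and so is the first map, by Proposition~\ref{prop:face}(2). Thus $N_{\leq e}^\gp\to G(e)$ is an equivalence on one component. It is a map of groups, and it is bijective on $\pi_0$ because it lies over $\wh A(e)$. It is therefore an equivalence, and $R$ is fully faithful.

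Finally, the unit $M\to R(\wh M)$ is given over $a\in A$ by $M_a\to(M_{\leq|a|}^\gp)_a$. If $M$ is locally grouplike, this is an equivalence by Proposition~\ref{prop:face}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
For (1), put $A=\pi_0M$ and $A'=\pi_0N$. Both mapping spaces lie over the set of homomorphisms $f\colon A\to A'$, and we compare their fibres over a given $f$. Put
\[f^*N=A\times_{A'}N\in\Mon_A,\qquad f^*\wh N=\wh A\times_{\wh{A'}\circ\Lambda(f)}\big(\wh N\circ\Lambda(f)\big)\in\Glue_A.\]
The two fibres are $\Map_{\Mon_A}(M,f^*N)$ and $\Map_{\Glue_A}(\wh M,f^*\wh N)$. The map between them is the composite
\[\Map_{\Mon_A}(M,f^*N)\to\Map_{\Glue_A}(\wh M,\wh{f^*N})\to\Map_{\Glue_A}(\wh M,f^*\wh N),\]
where the second arrow comes from the map $c\colon\wh{f^*N}\to f^*\wh N$ induced by $f^*N\to N$.

We have $(f^*N)_a=N_{f(a)}$, and $f$ preserves $\preceq$. So $f^*N$ is locally grouplike, and the first arrow is an equivalence by Proposition~\ref{prop:fibre}. It remains to see that $c$ is an equivalence. At $e=|a|$ it is a map of groups which is bijective on $\pi_0$. On the component of $a$, it is the map
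\[\big((f^*N)_{\leq|a|}^\gp\big)_a\to\big(N_{\leq|f(a)|}^\gp\big)_{f(a)}.\]
By Proposition~\ref{prop:face}(2), both sides receive compatible equivalences from $N_{f(a)}$. This proves (1).

For (2), full faithfulness follows from (1). By Proposition~\ref{prop:fibre}, a gluing datum $(A,G)$ is the image of the locally grouplike monoid $R(G)$.
\end{proof}

Call a gluing datum $(A,G)$ \emph{$p$-perfect} if $A$ is uniquely $p$-divisible and $G$ takes values in $\Grp\ip$.

\begin{cor}\label{cor:classification}
The functor $\Theta$ is an equivalence from $p$-perfect monoids to $p$-perfect gluing data. Its inverse sends $(A,G)$ to $A\times_{\Tot\wh A}\Tot G$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:char} and~\ref{thm:glue}, it suffices to compare the divisibility conditions on a locally grouplike monoid $M$ and on $(A,G)=\Theta M$. For $k\geq1$ we have $\pi_k(M,x)\cong\pi_kG(|x|)$ by Proposition~\ref{prop:face}(2), and every element of $\Lambda(A)$ is a support. If $A$ is uniquely $p$-divisible, then so is each $A_{\leq e}$, because $|pa|=|a|$. Hence so is $\pi_0G(e)=A_{\leq e}^\gp$.
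\end{proof}

\begin{ex}
The classification needs the diagram $G$ itself, and not only its image in the homotopy category. Let $A$ be the semilattice of subsets of a two-element set. Then $\Lambda(A)=A$ and $\wh A=0$. So $p$-perfect monoids in $\Mon_A$ correspond to commutative squares of connected groups in $\Grp\ip$. Consider squares of the form
\[\begin{tikzcd}
K(\Z\ip,1)\ar[r]\ar[d]&\pt\ar[d]\\
\pt\ar[r]&K(\Z\ip,2).
\end{tikzcd}\]
One such square is a pullback, and another induces the zero map $K(\Z\ip,1)\to\Omega K(\Z\ip,2)$. The corresponding monoids are isomorphic as $H$-spaces, by the formula for the addition of $\Tot G$. They are not equivalent as $\E_n$-monoids, since only one of the squares is a pullback.
\end{ex}

\section{Comparison of $p$-perfection and group completion of faces}\label{sec:perf}

For a monoid $M$, let $\wh M\ip$ be the diagram $e\mapsto M_{\leq e}^\gp\ip$, and put $\Cl_p(M)=\Tot\big(\wh M\ip\big)$. For $A\in\Com$, let $A\ip=\colim(A\xrightarrow{p}A\xrightarrow{p}\cdots)$. This is the initial uniquely $p$-divisible commutative monoid under $A$. We can now compute $p$-perfection in general.

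\begin{thm}\label{thm:perfection}
Let $M$ be a monoid, and $A=\pi_0M$.
\begin{enumerate}
\item The $p$-perfection of $M$ exists, and its gluing datum is $(A\ip,\wh M\ip)$. In particular, $M\to M\ip$ induces an isomorphism on $\Lambda$, and equivalences
\[M_{\leq e}^\gp\ip\simeq(M\ip)_{\leq e}^\gp.\]
\item There is an equivalence of monoids $M\ip\simeq A\ip\times_{\pi_0\Cl_p(M)}\Cl_p(M)$.
\item The map $A\ip\to\pi_0\Cl_p(M)$ is injective. So $M\ip\to\Cl_p(M)$ is an inclusion of components.
\end{enumerate}
\end{thm}

The proof needs two facts about ordinary monoids. The second is a case of the embedding theorem of \cite{HZ}.

\begin{lm}\label{lm:discrete}
For $A\in\Com$, the map $\Lambda(A)\to\Lambda(A\ip)$ is an isomorphism, and it identifies $\wh{A\ip}$ with $\wh A\ip$.
\end{lm}

\begin{proof}
The map is surjective because $a/p^j$ and $a$ have the same support in $A\ip$. Let $a,b\in A$ satisfy $b\preceq a$ in $A\ip$, say $b+c/p^j=ma$. Then $p^{l+j}b+p^lc=p^{l+j}ma$ in $A$ for large $l$, so $b\preceq a$ in $A$. This proves the first claim. It follows that $(A\ip)_{\leq e}=A_{\leq e}\ip$, and group completion commutes with the colimit defining the right side.
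\end{proof}

\begin{lm}\label{lm:separative}
If multiplication by $p$ is injective on $A\in\Com$, then $A\to\Tot\wh A$ is injective.
\end{lm}

\begin{proof}
Suppose that $a$ and $b$ have the same support $e$ and the same class in $A_{\leq e}^\gp$. Then $a+c=b+c$ for some $c\in A_{\leq e}$. Choose $r\geq1$ such that $c$ is a summand of both $ra$ and $rb$, and choose a power $q\geq2r$ of $p$. For $0\leq i<q$, the element $w=(q-1-i)a+ib$ has $ra$ or $rb$ as a summand. So $a+w=b+w$, that is,
\[(q-i)a+ib=(q-i-1)a+(i+1)b.\]
Chaining these equalities gives $qa=qb$, and hence $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfection}]
By Lemma~\ref{lm:discrete} and (F2), the pair $D=(A\ip,\wh M\ip)$ is a $p$-perfect gluing datum, and it receives a morphism from $\Theta M$.

Let $(A',G')$ be any $p$-perfect gluing datum. A homomorphism $f\colon A\to A'$ extends uniquely to $f'\colon A\ip\to A'$, and $\Lambda(f')=\Lambda(f)$ under the isomorphism of Lemma~\ref{lm:discrete}. By (F2), restriction is an equivalence
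\[\Map\big(\wh M\ip,G'\circ\Lambda(f)\big)\to\Map\big(\wh M,G'\circ\Lambda(f)\big).\]
As $\pi_0G'$ is uniquely $p$-divisible, a transformation on the left induces $\wh{f'}$ on $\pi_0$ if and only if its restriction induces $\wh f$. Therefore
\[\Map(D,(A',G'))\simeq\Map(\Theta M,(A',G')).\]

Let $P$ be the $p$-perfect monoid with $\Theta P\simeq D$, given by Corollary~\ref{cor:classification}. By Theorem~\ref{thm:glue}(1), the morphism $\Theta M\to D$ comes from a map $M\to P$. For every $p$-perfect monoid $N$, this map induces
\[\Map(P,N)\simeq\Map(D,\Theta N)\simeq\Map(\Theta M,\Theta N)\simeq\Map(M,N).\]
This proves (1). Part (2) is the formula for $P$ in Corollary~\ref{cor:classification}, since $\pi_0\Cl_p(M)=\Tot\wh{A\ip}$. Part (3) is Lemma~\ref{lm:separative} applied to $A\ip$.
\end{proof}

We deduce the exact range of validity of the comparison with $M^\gp\ip$.

\begin{cor}\label{cor:criterion}
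Let $M$ be a monoid, $x\in M$ and $j\geq0$. The following are equivalent:
\begin{enumerate}
\item the map $M\ip\to M^\gp\ip$ sends the component of $x/p^j$ by an equivalence onto a component of the target;
\item the map $\pi_k(M_{\leq|x|}^\gp)\ip\to\pi_k(M^\gp)\ip$ is an isomorphism for all $k\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $e=|x|$. On the face $(M\ip)_{\leq e}$, the map in (1) factors through the group completion. By Theorem~\ref{thm:perfection}(1), it thus factors as
\[(M\ip)_{\leq e}\to M_{\leq e}^\gp\ip\to M^\gp\ip.\]
The first arrow is an equivalence on the component of $x/p^j$, by Proposition~\ref{prop:face}(2). The second is the map of groups induced by $M_{\leq e}\subset M$.
\end{proof}

\begin{rmk}
If $M$ is locally monogenic and $x\neq0$, then $M_{\leq|x|}=M$, so condition (2) holds. This gives \cite[Theorem 2.7]{RY}, now for all $n\geq2$. The face $M_{\leq|0|}$ is the group of units of $M$, so the remaining component of $M\ip$ is $M_0\ip$.
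\end{rmk}

\begin{ex}\label{ex:proj}
Let $R$ be a ring, and let $M=\Proj(R)^\simeq$ be the groupoid of finitely generated projective $R$-modules under direct sum. The face $M_{\leq|P|}$ consists of the summands of the modules $P^m$. The functor $\mathrm{Hom}_R(P,-)$ identifies it with $\Proj(\End_RP)^\simeq$. So the component of $P$ in $M\ip$ is a component of the localized $K$-theory space $K(\End_RP)\ip$.

Now let $R$ be commutative. The locus where $P$ has positive rank is $\Spec eR$ for an idempotent $e$, and some $P^m$ has $eR$ as a summand \cite[Proposition 2.6]{RY}. It follows that $\Lambda(M)$ is the poset of idempotents of $R$, and that $\wh M(e)=K(eR)$. We claim that Theorem~\ref{thm:perfection} takes the form
\[\Proj(R)^\simeq\ip\simeq\coprod_{e^2=e}K(eR)\ip_{>0},\]
where the subscript selects the components whose rank is positive at every point of $\Spec eR$.

We must check that such a class becomes the class of a module after multiplication by a power of $p$. We may assume that $e=1$ and that the class is $[Q]-[R^m]$, with $Q$ of rank greater than $m$ everywhere. The module $Q$ descends, with the same rank condition, to a finitely generated subring of $R$. So we may assume that $R$ is noetherian of finite dimension $d$. By Serre's theorem \cite{Ser}, a projective module of rank greater than $d$ everywhere has $R$ as a summand. For $p^j\geq d$, repeated application gives $Q^{p^j}\cong R^{p^jm}\oplus P$, as required.
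\end{ex}

\section{The $+$-construction for $\E_2$-monoids}\label{sec:plus}

Let $\tel_p(M)$ be the colimit in spaces of $M\xrightarrow{\varphi_p}M\xrightarrow{\varphi_p}\cdots$. Naturality of the Frobenius gives a map $\tel_p(M)\to\tel_p(M\ip)\simeq M\ip$. We now prove:

\begin{thm}\label{thm:plus}
For every monoid $M$, the map $\tel_p(M)\to M\ip$ is acyclic, and it induces equivalences $\tel_p(M)^+\simeq\tel_p(M^+)\simeq M\ip$.
\end{thm}

\begin{rmk}\label{rmk:notE2}
The Frobenius of $\Omega^2S^2$ is not homotopic to an $\E_2$-map. It multiplies both $\pi_2S^2$ and $\pi_3S^2$ by $p$, whereas a self-map of $S^2$ of degree $p$ multiplies $\pi_3S^2$ by $p^2$. So the telescope is not in general a colimit of monoids, and we cannot identify it through a universal property. We will instead compare its homotopy groups with those given by Theorem~\ref{thm:perfection}.
\end{rmk}

A space is \emph{hypoabelian} if its fundamental groups have no non-trivial perfect subgroups. We take the following from \cite{Hoy}. The functor $X\mapsto X^+$ is left adjoint to the inclusion of hypoabelian spaces, and it preserves finite products. The map $X\to X^+$ is acyclic, and is the unique acyclic map from $X$ to a hypoabelian space. Acyclic maps are closed under colimits.

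\begin{lm}\label{lm:braid}
Let $M$ be a hypoabelian monoid, $x\in M$ and $m\geq5$. Then the maps $\iota_1,\dots,\iota_m\colon\pi_k(M,x)\to\pi_k(M,mx)$ coincide for every $k\geq1$.
\end{lm}

\begin{proof}
The underlying $\E_2$-structure gives a map
\[X=\big(\E_2(m)\times M_x^m\big)_{h\Sigma_m}\to M_{mx}.\]
The space $X$ fibres over $\E_2(m)_{h\Sigma_m}=B\Br_m$, the classifying space of the braid group. The fibre is $M_x^m$, and the map restricts to $\mu_m$ on it. The point $(x,\dots,x)$ defines a section, through which $\Br_m$ acts on $\pi_k(M,x)^m$ by permuting the factors. We obtain a homomorphism $\beta\colon\Br_m\to\pi_1(M,mx)$ such that
\[\beta(b)\cdot\iota_i(\alpha)=\iota_{b(i)}(\alpha)\qquad\text{for all }b\in\Br_m,\ \alpha\in\pi_k(M,x).\]
For $m\geq5$ the commutator subgroup of $\Br_m$ is perfect \cite{GL}, so $\beta$ is trivial on it. This subgroup maps onto the alternating group, which is transitive on $\{1,\dots,m\}$.
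\end{proof}

\begin{prop}\label{prop:hypo}
If $M$ is a hypoabelian monoid, then $\tel_p(M)\to M\ip$ is an equivalence.
\end{prop}

\begin{proof}
The map is bijective on $\pi_0$ by Theorem~\ref{thm:perfection}. We check that it is an isomorphism on $\pi_k$, $k\geq1$, at each basepoint. After discarding the first terms of the telescope, we may assume that the basepoint is a point $x$ of the initial copy of $M$.

Put $q=p^3\geq5$, so that $\tel_p(M)$ is also the colimit along $\varphi_q$. Let $x_0=x$ and $x_{i+1}=\varphi_q(x_i)$. We have two sequences of pointed maps,
\[\varphi_q,\ t\colon(M_{x_i},x_i)\to(M_{x_{i+1}},x_{i+1}),\]
where $t$ is defined as in Section~\ref{sec:trans}, with $m=q$. The colimit along $\varphi_q$ is the component of $x$ in $\tel_p(M)$. The map $t$ is a composite of $q^{i+1}-q^i$ translations by $x$, so the colimit along $t$ is $V(M,x)$.

For $i\geq1$, let $I_i^k\subset\pi_k(M,x_i)$ be the image of $t$. By Lemmas~\ref{lm:braid} and~\ref{lm:axes}(4), the group $I_i^1$ is abelian and acts trivially on $I^k_i$, and $\varphi_q=q\cdot t$ on homotopy groups. This has two consequences.

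First, $V(M,x)$ is simple, because $\pi_kV(M,x)=\colim_i(I_i^k,t)$. By Proposition~\ref{prop:face}(1), it is equivalent to $(M_{\leq e}^\gp)_x$, where $e=|x|$.

Second, $\varphi_q$ also takes values in the abelian groups $I_i^k$. Therefore
\[\pi_k(\tel_p(M),x)\cong\colim_i(I_i^k,q\cdot t)\cong\big(\colim_i(I^k_i,t)\big)\ip\cong\pi_k(M_{\leq e}^\gp,x)\ip.\]

These isomorphisms are natural for maps of hypoabelian monoids with a chosen point. The monoid $M\ip$ is hypoabelian, by Theorem~\ref{thm:char} and Lemma~\ref{lm:simple}. So on $\pi_k$, the map $\tel_p(M)\to\tel_p(M\ip)$ is identified with
\[\pi_k(M_{\leq e}^\gp)\ip\to\pi_k\big((M\ip)_{\leq e}^\gp\big)\ip.\]
This is an isomorphism by Theorem~\ref{thm:perfection}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
The $+$-construction is a localization which preserves finite products. So $M\to M^+$ is a map of monoids, initial among maps from $M$ to hypoabelian monoids. Since $p$-perfect monoids are hypoabelian, $M\ip\to M^+\ip$ is an equivalence. The map in the theorem thus factors as
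\[\tel_p(M)\to\tel_p(M^+)\to M^+\ip\simeq M\ip.\]
The first arrow is a colimit of acyclic maps, and the second is an equivalence by Proposition~\ref{prop:hypo}. The composite is an acyclic map to a hypoabelian space, so it identifies $M\ip$ with $\tel_p(M)^+$.
\end{proof}

\begin{ex}
Let $M=\coprod_mB\Br_m$ be the free $\E_2$-monoid on a point, whose group completion is $\Omega^2S^2$. Theorems~\ref{thm:perfection} and~\ref{thm:plus} give
\[\big(\colim_jB\Br_{p^j}\big)^+\simeq(\Omega^2_0S^2)\ip,\]
where the transition maps place $p$ copies of a braid side by side.
\end{ex}

\end{document}
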